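\documentclass[reqno,a4paper,11pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Regular growth of solutions of LDE's]{A short proof of the regular growth criterion\\ for complex LDE's in the unit disc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chyzhykov, Filevych, Gr\"ohn, Heittokangas and R\"atty\"a proved that a non-trivial solution of $f^{(k)}+Af=0$ in the unit disc has order and lower order equal to $p/k-1>1$ if and only if $\log^+M(r,A)/\log\frac1{1-r}$ tends to $p>2k$. We give a short proof which uses only Gronwall's lemma, the Schwarz lemma, Cauchy's estimate and the sub-mean value inequality. It needs no logarithmic derivative estimates, zero counting or exceptional sets. The same argument gives their two-sided bound for the lower order under a weaker hypothesis. Their examples of irregular growth are recovered with lacunary series, and a question they left open is answered in the negative.
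\end{abstract}

\maketitle

\section{Introduction and main results}

Let $k\in\N$. In the complex plane, a polynomial coefficient $A\not\equiv0$ determines the growth of the non-trivial solutions of
\begin{equation}\label{eq:de}
f^{(k)}+Af=0
\end{equation}
quite rigidly: their order and their lower order are both $1+\deg(A)/k$; see \cite{Laine} for the classical theory. In the unit disc $\D$, a coefficient of power growth may oscillate between two different powers, and the solutions may inherit this irregularity.

Write $M(r,f)=\max_{|z|=r}|f(z)|$. For $f$ and $A$ analytic in $\D$, set
\[
\sigma_M(f)=\limsup_{r\to1^-}\frac{\log^+\log^+M(r,f)}{\log\frac1{1-r}},
\qquad
\sigma_{M,\deg}(A)=\limsup_{r\to1^-}\frac{\log^+M(r,A)}{\log\frac1{1-r}}.
\]
These are the order of $f$ and the degree of $A$. The corresponding lower limits are the lower order $\lambda_M(f)$ and the lower degree $\lambda_{M,\deg}(A)$.

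Chyzhykov, Heittokangas and R\"atty\"a \cite[Theorem~1.4]{CHR} showed that the non-trivial solutions of \eqref{eq:de} have order $\sigma_{M,\deg}(A)/k-1$ when $\sigma_{M,\deg}(A)\ge2k$. The lower order was studied by Chyzhykov, Filevych, Gr\"ohn, Heittokangas and R\"atty\"a, whose main result is the following.

\begin{theorem}[{\cite[Theorem~1]{CFGHR}}]\label{thm:main}
Let $k\in\N$, let $A$ be analytic in $\D$, and let $2k<p\le\infty$. The following are equivalent:
\begin{enumerate}
\item[\rm(i)] $\sigma_{M,\deg}(A)=\lambda_{M,\deg}(A)=p$;
\item[\rm(ii)] $\sigma_M(f)=\lambda_M(f)=p/k-1$ for every non-trivial solution $f$ of \eqref{eq:de};
\item[\rm(iii)] $\sigma_M(f)=\lambda_M(f)=p/k-1$ for some non-trivial solution $f$ of \eqref{eq:de}.
\end{enumerate}
\end{theorem}

The proof in \cite{CFGHR}, which is the only one we know of, uses the order formula of \cite{CHR} and a logarithmic derivative estimate valid on a set of upper density one \cite[Theorem~5]{CFGHR}. That estimate rests in turn on Linden's theorem on the zeros and the minimum modulus of analytic functions \cite{Linden}. Our purpose is to give a proof that uses none of these results. We obtain Theorem~\ref{thm:main} as the extreme case of a two-sided inequality.

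\begin{theorem}\label{thm:bounds}
Let $A$ be analytic in $\D$, with $p_1=\lambda_{M,\deg}(A)$ and $p_2=\sigma_{M,\deg}(A)$, and let $f$ be a non-trivial solution of \eqref{eq:de}. Then $2k<p_2<\infty$ if and only if $1<\sigma_M(f)<\infty$. In this case $\sigma_M(f)=p_2/k-1$ and
\begin{equation}\label{eq:bounds}
\frac{p_1-2k}{p_2-2k}\le\frac{\lambda_M(f)}{\sigma_M(f)}\le\frac{p_1}{p_2}.
\end{equation}
Moreover, $p_1=\infty$ if and only if $\lambda_M(f)=\infty$.
\end{theorem}

The inequalities \eqref{eq:bounds} are due to \cite[Theorem~3 and Corollary~4]{CFGHR}. There the upper bound is proved by Wiman--Valiron theory, under the additional hypothesis $p_1>k\big(2+\frac{p_2-2k}{p_2}\big)$.

The upper bound is attained, as the choice $\alpha=p_1/p_2$ in the next theorem shows. This is \cite[Theorem~2]{CFGHR} without the hypothesis $p_2>2k$. The original coefficients are obtained by constructing and approximating a subharmonic function; ours are lacunary series.

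\begin{theorem}\label{thm:examples}
Let $k\le p_1<p_2<\infty$ and $p_1/p_2\le\alpha\le1$. There is an analytic function $A$ in $\D$, of lower degree $p_1$ and degree $p_2$, such that every non-trivial solution $f$ of \eqref{eq:de} has $\sigma_M(f)=p_2/k-1$ and $\lambda_M(f)=p_1/k-\alpha$.
\end{theorem}

After \cite[Corollary~4]{CFGHR} it is asked whether the lower bound in \eqref{eq:bounds} can be improved to $\lambda_M(f)\ge p_1/k-1$. It cannot: we show that this bound is also attained whenever $2k<p_1<p_2<\infty$.

The main step in our proof is Proposition~\ref{prop:key}, which bounds $A$ in terms of a single solution. If $|A|$ is large throughout a small disc, then repeated use of Cauchy's estimate shows that $|f|$ is exponentially smaller near the centre than on the boundary. On the other hand, $|f|$ cannot be too small there, because the mean of $\log|f|$ is bounded below along a curve that surrounds the origin and has a corner at the centre of the disc.

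The individual devices have precedents. The small disc is chosen by maximizing a weighted modulus, as in Zalcman's rescaling lemma \cite{Zalcman}. Passing to a subdomain with a corner is the classical way to turn upper bounds into lower bounds in $\D$, following Cartwright \cite{Cartwright} and Linden \cite{Linden}; see \cite{LMM} for a recent account. The iteration of Cauchy's estimate is analogous to the iteration of Caccioppoli inequalities in proofs of exponential decay. Finally, \eqref{eq:interp} below does the job of the splitting of integrals in \cite[Sections~4 and~6]{CFGHR}. We do not reprove the logarithmic derivative estimate of \cite{CFGHR}, which concerns arbitrary analytic functions of finite order.

The proofs of Theorems~\ref{thm:main} and~\ref{thm:bounds} are contained in Sections~\ref{sec:estimates} and~\ref{sec:proofs}. Theorem~\ref{thm:examples} is proved in Section~\ref{sec:lacunary}, and Section~\ref{sec:example} gives the example for the lower bound.

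\section{Growth estimates}\label{sec:estimates}

From now on $f$ is a non-trivial solution of \eqref{eq:de}, and
\[
a(r)=\max\big\{1,\,M(r,A)^{1/k}\big\},\qquad b(r)=\max\big\{1,\,\log M(r,f)\big\}.
\]
Both functions are non-decreasing. The constants implied by $\lesssim$, $\gtrsim$ and $\asymp$ may depend on $k$, $A$, $f$ and on fixed exponents, but on nothing else.

The first lemma is a version of a standard estimate \cite[Theorem~5.1]{HKR}.

\begin{lemma}\label{lem:gronwall}
We have $b(r)\lesssim1+\int_0^ra(t)\,dt$ for $0\le r<1$.
\end{lemma}

\begin{proof}
Fix $\theta$ and put $Y(t)=\max_{0\le j<k}a(t)^{-j}|f^{(j)}(te^{i\theta})|$. For $0\le j<k$ we have $|f^{(j+1)}(te^{i\theta})|\le a(t)^{j+1}Y(t)$, where the case $j=k-1$ comes from \eqref{eq:de}. Integrate over $[0,r]$ and divide by $a(r)^j$. Since $1\le a(t)\le a(r)$, we get
\[
Y(r)\le C+\int_0^ra(t)Y(t)\,dt,\qquad C=\max_{0\le j<k}|f^{(j)}(0)|.
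\]
By Gronwall's lemma, $|f(re^{i\theta})|\le Y(r)\le C\exp\int_0^ra(t)\,dt$.
\end{proof}

The second lemma says that a large coefficient forces growth.

\begin{lemma}\label{lem:cauchy}
Let $S,\rho,\delta>0$ and $|z_0|+\rho+\delta<1$, and suppose that $|A(z)|\ge S^k$ for $\rho\le|z-z_0|\le\rho+\delta$. Then $m(t)=\max_{|z-z_0|\le t}|f(z)|$ satisfies
\[
\log m(\rho)\le\log m(\rho+\delta)+1-cS\delta,\qquad c=(e\,k!)^{-1/k}.
\]
\end{lemma}

\begin{proof}
Let $h=1/(cS)$ and $\rho\le t\le\rho+\delta-h$. Choose $z$ with $|z-z_0|=t$ and $|f(z)|=m(t)$. By \eqref{eq:de} and Cauchy's estimate,
\[
S^km(t)\le|f^{(k)}(z)|\le k!\,h^{-k}m(t+h)=e^{-1}S^km(t+h).
\]
Thus $\log m(t)\le\log m(t+h)-1$. Apply this $\lfloor\delta/h\rfloor$ times, starting at $t=\rho$.
\end{proof}

We come to the main estimate. It is essential that it is uniform in $K$ and $R$.

\begin{proposition}\label{prop:key}
Fix $\gamma>2$. If $K\ge1$, $0<R<1$ and
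\begin{equation}\label{eq:hyp}
\log|f(z)|\le\frac K{1-|z|},\qquad|z|\le R,
\end{equation}
then $(R-|z|)^\gamma|A(z)|^{1/k}\lesssim K$ for $|z|\le R$.
\end{proposition}

\begin{proof}
Let $z_0$ maximize $(R-|z|)^\gamma|A(z)|^{1/k}$ in $|z|\le R$. We may assume that the maximum is positive and that $|z_0|\ge1/2$, since $A$ is bounded in $|z|\le1/2$. Put
\[
d=R-|z_0|,\qquad\delta=2^{-k\gamma-4}d,\qquad S=\big(|A(z_0)|/2\big)^{1/k}.
\]
We must show that $S\delta^\gamma\lesssim K$.

\smallskip
\emph{An upper bound near $z_0$.} By maximality, $|A(z)|\le2^{k\gamma}|A(z_0)|$ for $|z-z_0|\le d/2$. The Schwarz lemma therefore gives
\[
|A(z)-A(z_0)|\le2^{k\gamma+2}|A(z_0)|\,\frac{|z-z_0|}d\le\frac{|A(z_0)|}2,\qquad|z-z_0|\le2\delta.
\]
Hence $|A|\ge S^k$ in the disc $|z-z_0|\le2\delta$. There we also have $R-|z|\ge\delta$, so that $\log|f|\le K/\delta$ by \eqref{eq:hyp}. Lemma~\ref{lem:cauchy} with $\rho=\delta$ yields
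\begin{equation}\label{eq:small}
\log|f(z)|\le\frac{2K}\delta-cS\delta,\qquad|z-z_0|\le\delta.
\end{equation}

\smallskip
\emph{A mean value over a curve through $z_0$.} Let $\beta=1/(\gamma-1)\in(0,1)$ and
\[
\varphi(w)=1-(1-w)^\beta=\beta w+\tfrac12\beta(1-\beta)w^2+\dotsb,\qquad|w|\le1.
\]
The coefficients of $w,w^2,\dotsc$ are positive and sum to one, so $|\varphi|<1$ on $\overline\D\setminus\{1\}$. Moreover,
\begin{equation}\label{eq:corner}
|1-\varphi(e^{it})|\le|t|^\beta\lesssim1-|\varphi(e^{it})|,\qquad|t|\le\pi.
\end{equation}
The first inequality is clear, and by compactness the second needs checking only for small $t$. The number $\zeta=(1-e^{it})^\beta$ satisfies $|\zeta|\asymp|t|^\beta$ and $|\arg\zeta|\le\beta\pi/2$. So for small $t$,
\[
1-|\varphi(e^{it})|^2=2\re\zeta-|\zeta|^2\ge|\zeta|\big(2\cos(\beta\pi/2)-|\zeta|\big)\gtrsim|t|^\beta.
\]

Let $F(w)=f(z_0\varphi(w))$, which is analytic in $\D$ and continuous on $\overline\D$. If $\mu z^n$ is the first non-zero term in the Taylor series of $f$, then $F(w)/w^n$ takes the value $\mu(\beta z_0)^n$ at the origin. The sub-mean value inequality gives
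\begin{equation}\label{eq:mean}
\int_{-\pi}^\pi\log|F(e^{it})|\,dt\ge2\pi\log\big(|\mu|(\beta/2)^n\big)=:-C_1.
\end{equation}
Put $\eta=\delta^{1/\beta}\le\delta$. By \eqref{eq:corner}, the estimate \eqref{eq:small} applies at $z=z_0\varphi(e^{it})$ when $|t|\le\eta$. For the remaining $t$, \eqref{eq:hyp} and \eqref{eq:corner} give $\log|F(e^{it})|\le C_2K|t|^{-\beta}$. Since $\beta<1$ and $\eta\delta=\delta^\gamma$, \eqref{eq:mean} implies
\[
-C_1\le2\eta\Big(\frac{2K}\delta-cS\delta\Big)+2C_2K\int_0^\pi t^{-\beta}\,dt\le C_3K-2cS\delta^\gamma.
\]
The constants depend only on $f$ and $\gamma$. As $K\ge1$, we conclude that $S\delta^\gamma\lesssim K$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:bounds}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
Write $\sigma=\sigma_M(f)$ and $\lambda=\lambda_M(f)$. For a non-decreasing function $u\ge1$ on $[0,1)$, call the upper and lower limits of $\log u(r)/\log\frac1{1-r}$ as $r\to1^-$ its upper and lower exponents. They are $p_2/k$ and $p_1/k$ for $u=a$, and $\sigma$ and $\lambda$ for $u=b$.

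Suppose that $s>1$ exceeds the upper exponent of $u$, or that $s=\infty$. Then $u(t)^{1/s}\lesssim1/(1-t)$, and so
\begin{equation}\label{eq:interp}
u(t)=u(t)^{1-1/s}u(t)^{1/s}\lesssim\frac{u(R)^{1-1/s}}{1-t},\qquad0\le t\le R<1.
\end{equation}

For $u=a$, Lemma~\ref{lem:gronwall} and \eqref{eq:interp} give $b(R)\lesssim a(R)^{1-1/s}\log\frac e{1-R}$. Comparing exponents, we obtain
\begin{equation}\label{eq:up}
\sigma\le\Big(1-\frac1s\Big)\frac{p_2}k,\qquad\lambda\le\Big(1-\frac1s\Big)\frac{p_1}k,
\end{equation}
whenever $s>\max\{1,p_2/k\}$ or $s=\infty$.

For $u=b$, \eqref{eq:interp} says that \eqref{eq:hyp} holds with $K\asymp b(R)^{1-1/s}$. Proposition~\ref{prop:key} gives $a(2R-1)\lesssim(1-R)^{-\gamma}b(R)^{1-1/s}$ for $1/2\le R<1$. Comparing exponents and letting $\gamma\to2^+$, we obtain
\begin{equation}\label{eq:down}
\frac{p_2}k\le2+\Big(1-\frac1s\Big)\sigma,\qquad\frac{p_1}k\le2+\Big(1-\frac1s\Big)\lambda,
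\end{equation}
whenever $s>\max\{1,\sigma\}$ or $s=\infty$.

The choice $s=\infty$ shows that $p_2$ is finite exactly when $\sigma$ is, and that $p_1$ is finite exactly when $\lambda$ is. Assume that $p_2$ and $\sigma$ are finite, and let $s$ decrease to its infimum in \eqref{eq:up} and in \eqref{eq:down}. The inequalities on the left become
\begin{equation}\label{eq:order}
\sigma\le\max\Big\{0,\frac{p_2}k-1\Big\},\qquad\frac{p_2}k-1\le\max\{1,\sigma\}.
\end{equation}
Hence $p_2>2k$ if and only if $\sigma>1$, and then $\sigma=p_2/k-1$. In this case the inequalities on the right become
\[
\lambda\le\Big(1-\frac k{p_2}\Big)\frac{p_1}k=\sigma\,\frac{p_1}{p_2},\qquad
\frac{p_1}k-2\le\Big(1-\frac1\sigma\Big)\lambda=\frac\lambda\sigma\Big(\frac{p_2}k-2\Big),
\]
which is \eqref{eq:bounds}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $p=\infty$ is the last assertion of Theorem~\ref{thm:bounds}, so let $p<\infty$. If (i) holds, then every non-trivial solution has order $p/k-1$, and both bounds in \eqref{eq:bounds} equal one. This gives (ii), which trivially implies (iii). If (iii) holds, then Theorem~\ref{thm:bounds} gives $p_2=p$, and the upper bound in \eqref{eq:bounds} gives $p_1\ge p_2$. This is (i).
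\end{proof}

\section{Proof of Theorem~\ref{thm:examples}}\label{sec:lacunary}

\subsection{The coefficient}
Put $q=p_1/\alpha\in[p_1,p_2]$. We take
\[
A(z)=\sum_{j=1}^\infty c_jz^{n_j},\qquad c_j=n_j^{q_j},\qquad n_1=3,\qquad n_{j+1}=\big\lceil c_j^{1/p_1}(\log n_j)^2\big\rceil,
\]
where $q_j\in\{q,p_2\}$. For any such choice the $n_j$ grow at least geometrically, and $n_{j+1}=c_j^{1/p_1+o(1)}$.

We let $q_j=p_2$ at a sparse sequence of indices $1=j_1<j_2<\dotsb$, and $q_j=q$ at all others. Given $j_\nu$, keep $q_j=q$ up to and including the first index $j=m_\nu>j_\nu$ for which $\log n_j\ge n_{j_\nu}$, and put $j_{\nu+1}=m_\nu+1$.

Let $r_j=1-1/n_j$ and $\rho_j=1-c_j^{-1/p_1}$, so that $r_j\le\rho_j<r_{j+1}$. For $i>j$ we have
\[
c_i\rho_j^{n_i}\le c_ie^{-n_i(1-\rho_{i-1})}\le c_ie^{-(\log n_{i-1})^2}\lesssim1/n_{i-1},
\]
because $\log c_i\lesssim\log n_{i-1}$. Hence $A$ is analytic in $\D$, and
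\begin{equation}\label{eq:tail}
A(z)=\sum_{i\le j}c_iz^{n_i}+O(1),\qquad|z|\le\rho_j,
\end{equation}
uniformly in $j$. Since $c_{j+1}\ge n_{j+1}^{p_1}\ge c_j(\log n_j)^{2p_1}$, we also have $\sum_{i<j}c_i=o(c_j)$. Thus, for large $j$,
\begin{equation}\label{eq:annulus}
|A(z)|\asymp c_j,\qquad1-2/n_j\le|z|\le\rho_j.
\end{equation}

For $r_j\le r\le r_{j+1}$ this gives $M(r,A)\gtrsim c_j=n_{j+1}^{p_1+o(1)}\ge(1-r)^{-p_1+o(1)}$. It also gives $M(\rho_j,A)\asymp(1-\rho_j)^{-p_1}$. So the lower degree of $A$ is $p_1$.

For $j=j_\nu$ we have $M(r_j,A)\asymp(1-r_j)^{-p_2}$. On the other hand, for every $\e>0$,
\[
M(r,A)\le\sum_jn_j^{p_2}r^{n_j}\lesssim(1-r)^{-p_2-\e}\sum_jn_j^{-\e}.
\]
So the degree of $A$ is $p_2$.

\subsection{The solutions}
Put $\ell=p_1/k-\alpha=p_1(1/k-1/q)\ge0$. In view of \eqref{eq:annulus}, Lemma~\ref{lem:cauchy} applies with $z_0=0$, $\rho=1-2/n_j$, $\delta=1/n_j$ and $S\asymp c_j^{1/k}$. Since $\log M(\rho,f)$ is bounded below and $b\ge1$, it gives
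\[
b(r_j)\gtrsim n_j^{q_j/k-1}=c_j^{1/k-1/q_j}\ge c_j^{\ell/p_1}=n_{j+1}^{\ell+o(1)}.
\]
Taking $j=j_\nu$ and using \eqref{eq:order}, we find that $\sigma_M(f)=p_2/k-1$. Also $b(r)\gtrsim(1-r)^{-\ell+o(1)}$ for $r_j\le r\le r_{j+1}$, so $\lambda_M(f)\ge\ell$.

Conversely, \eqref{eq:tail} shows that $a(t)\lesssim1+\sum_{i\le j}c_i^{1/k}t^{n_i/k}$ for $t\le\rho_j$. By Lemma~\ref{lem:gronwall},
\[
b(\rho_j)\lesssim1+\sum_{i\le j}n_i^{q_i/k-1}.
\]
Take $j=m_\nu$. The terms with $i\le j_\nu$ are at most $(\log n_j)^{p_2/k}$, and the others are at most $n_j^{q/k-1}=c_j^{\ell/p_1}=(1-\rho_j)^{-\ell}$. There are $j\lesssim\log n_j$ terms, so $b(\rho_j)\le(1-\rho_j)^{-\ell+o(1)}$ along these indices. Hence $\lambda_M(f)=\ell$. \qed

\section{Example}\label{sec:example}

Let $2k<p_1<p_2<\infty$. We construct a coefficient of lower degree $p_1$ and degree $p_2$, and a solution, for which the lower bound in \eqref{eq:bounds} is an equality. Put
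\[
\sigma=\frac{p_2}k-1,\qquad\tau=\frac{p_2-2k}{p_1-2k},\qquad N_j=\big\lceil2^{\tau^j}\big\rceil,
\]
so that $\sigma,\tau>1$ and $N_{j+1}\asymp N_j^\tau$. Define
\[
g(z)=\frac1{1-z}\sum_{j=1}^\infty N_j^{\sigma-1}z^{N_j},\qquad f=e^{-g},\qquad A=-\frac{f^{(k)}}f.
\]
The $n$th Taylor coefficient of $g$ is non-negative and $O(n^{\sigma-1})$. Hence $A$ is analytic in $\D$, $f$ solves \eqref{eq:de}, and $\sigma_M(f)\le\sigma$.

We first bound the lower order of $f$. For $z\in\D$ and $N\in\N$,
\[
-\re\frac{z^N}{1-z}=\re\big(1+z+\dots+z^{N-1}\big)-\re\frac1{1-z}\le N.
\]
Let $\rho_j=1-(\log N_{j+1})^2/N_{j+1}$. For large $j$ and $i>j$ we have $N_i(1-\rho_j)\ge(\log N_i)^2\ge1$. Therefore
\[
\log M(\rho_j,f)\le\sum_{i\le j}N_i^\sigma+\sum_{i>j}N_i^\sigma e^{-(\log N_i)^2}\lesssim N_j^\sigma=(1-\rho_j)^{-\sigma/\tau+o(1)},
\]
and so $\lambda_M(f)\le\sigma/\tau$.

Next we bound $A$ from below. For $1-1/N_j\le r\le1-1/N_{j+1}$,
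\[
g'(r)\ge\frac{N_j^{\sigma-1}r^{N_j}}{(1-r)^2}\gtrsim(1-r)^{-2-(\sigma-1)/\tau}=(1-r)^{-p_1/k}.
\]
Split the Taylor series of $g$ at $n=(1-r)^{-3/2}$, beyond which $r^n\le\exp(-n^{1/3})$. For $2\le i\le k$ this gives
\[
0\le g^{(i)}(r)\lesssim(1-r)^{-3(i-1)/2}g'(r)+1=o\big(g'(r)^i\big),\qquad r\to1^-.
\]
The difference $f^{(k)}/f-(-g')^k$ is a linear combination of products $g^{(i_1)}\dotsm g^{(i_l)}$ with $i_1+\dots+i_l=k$ and at least one index greater than one. Consequently $|A(r)|\sim g'(r)^k\gtrsim(1-r)^{-p_1}$.

Let $P_1$ and $P_2$ be the lower degree and the degree of $A$. The last estimate and \eqref{eq:order} show that $p_1\le P_1\le P_2\le p_2$. By Theorem~\ref{thm:bounds},
\[
\lambda_M(f)\ge\frac{P_1-2k}k\cdot\frac{P_2-k}{P_2-2k}\ge\frac{p_1-2k}k\cdot\frac{p_2-k}{p_2-2k}=\frac\sigma\tau\ge\lambda_M(f).
\]
The second inequality is strict unless $P_1=p_1$ and $P_2=p_2$. So $A$ has the required degrees, $\sigma_M(f)=\sigma$, and
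\[
\lambda_M(f)=\frac{p_1-2k}{p_2-2k}\,\sigma_M(f)=\frac{p_1}k-1-\frac{p_2-p_1}{p_2-2k}<\frac{p_1}k-1.
\]

\end{document}
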